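\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,allcolors=violet]{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{construction}[proposition]{Construction}
\newtheorem{remark}[proposition]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\ce}{\mathcal E}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\cv}{\mathcal V}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Seg}{\mathbf{Seg}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\kto}{\rightsquigarrow}
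\newcommand{\shom}{\underline{s_T\ce}}
\DeclareMathOperator{\ext}{ext}

\begin{document}

\title{Nerves of generalized multicategories via externalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fujii and Lack proved that Burroni's $T$-categories can be identified with the $T$-simplicial objects satisfying a Segal condition, that the simplicial enrichment of $T$-simplicial objects restricts to the $2$-category of $T$-categories, and that both enriched categories are locally finitely presentable when $T$ is a finitary monad on a locally finitely presentable category. We give short proofs of these results under the same hypotheses. To each $T$-simplicial object we attach an ordinary simplicial set, which in the case of a $T$-category is the nerve of an ordinary category. The first two results then follow from their classical counterparts and the Yoneda lemma, and the third from an explicit strong generator.
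\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a monad $T$ on a category $\ce$, Burroni \cite{Burroni} defined a $T$-category to be a structure like an internal category, except that its source map has the form $X_1\to TX_0$. Suitable choices of $T$ give multicategories and virtual double categories; see \cite{Leinster} for these and further examples.

Nerves for such structures were constructed by Haderi and \"Unl\"u \cite{HU} in the case of multicategories, and in truncated form by Bourn \cite{Bourn}. The general theory is due to Fujii and Lack \cite{FL}. They introduced a simplicially enriched category $s_T\ce$ of $T$-simplicial objects, and their main result has three parts. First, the nerve identifies $\Cat_T(\ce)$ with the full subcategory of $s_T\ce$ defined by a Segal condition. Second, the enrichment restricts on this subcategory to the $2$-category of $T$-categories, $T$-functors, and $T$-natural transformations. Third, if $\ce$ is locally finitely presentable and $T$ is finitary, then both categories are locally finitely presentable in the enriched sense. Nowhere is $T$ required to be cartesian.

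The proofs in \cite{FL}, which are the only ones we know in this generality, use a different method for each part. The faces and degeneracies of the nerve are defined recursively, and nine families of identities are then established through a hierarchy of intermediate structures. The Segal condition for the homs is proved by a construction in four cases, followed by compatibility checks between the cases. Local presentability is obtained from a tower of truncations built out of comma categories, inserters, and equifiers, together with a comonadicity theorem and an inductive construction of powers by $\Delta[n]$.

The aim of this paper is to replace these arguments by a single construction. An internal category can be studied through its generalized elements $A\to X_n$. For a $T$-simplicial object $X$ we use instead generalized elements indexed by \emph{chains of Kleisli morphisms}. These form an ordinary simplicial set $\ext X$, and if $X$ is a $T$-category then $\ext X$ is the nerve of an ordinary category. The simplicial combinatorics can therefore be left to the classical nerve. We take the definitions from \cite{FL}, but assume none of its results. We do not reprove its comonadicity theorem, or its results on limits and colimits under weaker hypotheses on $\ce$, which our argument does not need.

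In Section~\ref{sect:T-cat} we recall $T$-categories and associate an ordinary category to each of them. Section~\ref{sect:ext} contains the construction of $\ext X$ and two consequences of the Yoneda lemma.

In Section~\ref{sect:nerve} we deduce the nerve theorem \cite[Theorem~3.7]{FL}, which is our Theorem~\ref{thm:nerve}. In Section~\ref{sect:2cat} we obtain the description of the homs \cite[Proposition~6.1 and Theorem~6.5]{FL} as Theorem~\ref{thm:2cat}.

Section~\ref{sect:lfp} treats local presentability. Each chain freely generates a $T$-simplicial object, and the chains of finitely presentable objects give a strong generator. This yields Theorems~\ref{thm:s-lfp} and~\ref{thm:cat-lfp}, which recover \cite[Theorems~8.7 and~8.8]{FL}. The sources of the ideas that we use are recorded in Remarks~\ref{rmk:credit-ext} and~\ref{rmk:credit-free}.

\section{$T$-categories}\label{sect:T-cat}

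Until further notice, $\ce$ is any category and $T$ is any monad on it, with unit $\eta$ and Kleisli category $\ce_T$.

\begin{notation}\label{not:kleisli}
We write $u\colon A\kto B$ for a Kleisli morphism $u\colon A\to TB$, and call the morphisms of $\ce$ \emph{pure}. A pure $f\colon A\to B$ may be used where a Kleisli morphism is expected, and then stands for $\eta_B\circ f$. Juxtaposition is composition in $\ce$ if all factors are pure, and in $\ce_T$ otherwise. Thus $fu=Tf\circ u$ and $uh=u\circ h$ for pure $f$ and $h$. Likewise an equation is read in $\ce$ if both sides are pure, and in $\ce_T$ otherwise. The distinction matters because $\ce\to\ce_T$ need not be faithful.
\end{notation}

\begin{definition}[{\cite[I.1]{Burroni}}]\label{def:T-cat}
A \emph{$T$-category} $G$ consists of objects $G_0,G_1$ and morphisms
\[ s\colon G_1\kto G_0,\qquad t\colon G_1\to G_0,\qquad e\colon G_0\to G_1,\qquad c\colon G_2\to G_1, \]
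where the pullbacks
\[
\begin{tikzcd}
G_2 \ar[r,"\partial"] \ar[d,"\ell"'] & TG_1 \ar[d,"Tt"]\\
G_1 \ar[r,"s"'] & TG_0
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
G_3 \ar[r] \ar[d] & TG_2 \ar[d,"T\ell"]\\
G_2 \ar[r,"\partial"'] & TG_1
\end{tikzcd}
\]
are required to exist in $\ce$. For $v\colon W\kto G_1$ and $x\colon W\to G_1$ with $tv=sx$, let $\langle v,x\rangle\colon W\to G_2$ be the induced morphism, and put $x*v=c\langle v,x\rangle$. The axioms are:
\begin{itemize}
\item[(C1)] $t(x*v)=tx$ and $s(x*v)=sv$;
\item[(C2)] $te=1$ and $se=1$;
\item[(C3)] $(x*v)*(\partial r)=x*(cr)$ for each $r\colon W\kto G_2$ with $\ell r=v$;
\item[(C4)] $x*(esx)=x=(etx)*x$ for each $x\colon W\to G_1$.
\end{itemize}
A \emph{$T$-functor} $f\colon G\to H$ is a pair of pure morphisms $f_0,f_1$ which commute with $s,t,e$ and satisfy $f_1(x*v)=(f_1x)*(f_1v)$. These form a category $\Cat_T(\ce)$. A \emph{$T$-natural transformation} $f\to g$ is a pure $\alpha\colon G_0\to H_1$ with
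\begin{equation}\label{eq:nat}
s\alpha=f_0,\qquad t\alpha=g_0,\qquad (\alpha t)*f_1=g_1*(\alpha s).
\end{equation}
\end{definition}

These are \cite[Definitions~2.2 and~6.4]{FL}, evaluated at generalized elements; in (C3), the pair $(r,\langle v,x\rangle)$ is an arbitrary morphism $W\to G_3$. Note that
\begin{equation}\label{eq:subst}
(x*v)h=(xh)*(vh)\qquad\text{for pure } h.
\end{equation}

\begin{construction}\label{const:CG}
A $T$-category $G$ determines an ordinary category $\cc G$ over $\ce_T\op$. An object is a pair $(A,a)$ with $a\colon A\to G_0$ pure. A morphism $(A,a)\to(B,b)$ is a pair $(u,x)$, where $u\colon B\kto A$ and $x\colon B\to G_1$ satisfy $sx=au$ and $tx=b$. Identities and composites are given by
\[ 1_{(A,a)}=(1,ea),\qquad (v,y)\circ(u,x)=\bigl(uv,\;y*(xv)\bigr). \]
They have the correct domains and codomains by (C1) and (C2), and the unit laws are (C4). For a third morphism $(w,z)$, axiom (C3) with $r=\langle xv,y\rangle w$ reads
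\[ \bigl(z*(yw)\bigr)*(xvw)=z*\bigl((y*(xv))w\bigr), \]
which is associativity. A $T$-functor $f$ induces a functor $\cc f$ sending $(A,a)$ to $(A,f_0a)$ and $(u,x)$ to $(u,f_1x)$.
\end{construction}

\section{Externalization}\label{sect:ext}

\subsection{$T$-simplicial objects}
A map $\phi\colon[m]\to[n]$ in $\Delta$ is \emph{top-preserving} if $\phi m=n$, and is an \emph{initial inclusion} if $\phi j=j$ for all $j$. For any $\phi$ and any $j\le m$, let $\phi_j\colon[j]\to[\phi j]$ be the restriction of $\phi$. It is top-preserving, and $\phi$ is $\phi_m$ followed by an initial inclusion. For an $n$-simplex $\beta$ of a simplicial set, $\beta|j$ denotes its face along the initial inclusion $[j]\to[n]$.

\begin{definition}[\cite{FL}]
A \emph{$T$-simplicial object} $X$ consists of objects $X_n$ of $\ce$ and, for each $\phi\colon[m]\to[n]$, a morphism $\phi^*$ from $X_n$ to $X_m$, which is pure if $\phi$ is top-preserving and is a Kleisli morphism otherwise. We require $1^*=1$ and $\psi^*\phi^*=(\phi\psi)^*$.

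For a simplicial set $K$, a \emph{$K$-family} from $Y$ to $X$ consists of a pure morphism $\theta_\beta\colon Y_n\to X_n$ for each $n$ and each $\beta\in K_n$, such that
\begin{equation}\label{eq:family}
\phi^*\theta_\beta=\theta_{\phi^*\beta}\,\phi^*
\end{equation}
for all $\phi$. The $\Delta[0]$-families are the morphisms of the category $s_T\ce$.
\end{definition}

All these equations are read as in Notation~\ref{not:kleisli}. This is the form of the definition used in \cite[Definition~3.1]{FL2}. Writing it in terms of the faces $d_i$ and degeneracies $s_i$ gives \cite[Definition~3.1]{FL}. Indeed, the cosimplicial identities present $\Delta$, and those with no last coface present the top-preserving subcategory, because reducing a word to normal form never introduces a last coface into a word that has none.

\subsection{Chains and modules}
Write $N$ for the classical nerve, and let $\Ch=N(\ce_T\op)$. We call an $n$-simplex $A$ of $\Ch$ an \emph{$n$-chain}. It consists of objects $A_0,\dots,A_n$ and Kleisli morphisms $\partial\colon A_j\kto A_{j-1}$, whose composites we denote by $A_{j,i}\colon A_j\kto A_i$. A \emph{chain map} $h\colon A'\to A$ is a family of \emph{pure} morphisms $h_j\colon A'_j\to A_j$ with $\partial h_j=h_{j-1}\partial$. The simplicial operators act on chain maps as well as on chains, by $(\phi^*h)_j=h_{\phi j}$. When $\ce$ is large, we regard $\Ch$ and the modules below as simplicial sets in a larger universe.

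\begin{definition}
A \emph{module} is a simplicial set $P$ over $\Ch$ together with, for each simplex $\xi$ over $A$ and each chain map $h\colon A'\to A$, a \emph{restriction} $\xi\cdot h$ over $A'$, such that
\[ \xi\cdot1=\xi,\qquad(\xi\cdot h)\cdot h'=\xi\cdot(hh'),\qquad\phi^*(\xi\cdot h)=\phi^*\xi\cdot\phi^*h. \]
A \emph{module map} is a simplicial map over $\Ch$ which commutes with restriction. For a simplicial set $K$, we make $K\times P$ into a module using the second factor.
\end{definition}

\begin{construction}\label{const:ext}
Let $X$ be a $T$-simplicial object. Its last faces form an $n$-chain
\[ X^{(n)}=(X_n\kto X_{n-1}\kto\cdots\kto X_0). \]
For $\phi\colon[m]\to[n]$, the maps $\phi_j$ commute with the initial inclusions. Hence the pure morphisms $\phi_j^*\colon X_{\phi j}\to X_j$ form a chain map $X^\phi\colon\phi^*X^{(n)}\to X^{(m)}$. Since $(\phi\psi)_j=\phi_{\psi j}\psi_j$, we have
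\begin{equation}\label{eq:cocycle}
X^{\phi\psi}=X^\psi\circ\psi^*X^\phi,\qquad\text{and}\qquad X^\iota=1\ \text{ for each initial inclusion }\iota.
\end{equation}
We therefore obtain a module $\ext X$, the \emph{externalization} of $X$. Its $n$-simplices are the pairs $(A,a)$ of an $n$-chain $A$ and a chain map $a\colon A\to X^{(n)}$, and
\[ \phi^*(A,a)=(\phi^*A,\;X^\phi\circ\phi^*a),\qquad (A,a)\cdot h=(A',ah). \]
\end{construction}

\subsection{The Yoneda lemma}
Call an $n$-simplex $\omega$ of a module \emph{universal} if every $n$-simplex is $\omega\cdot a$ for a unique chain map $a$. In $\ext X$, the simplices $(X^{(n)},1)$ are universal.

\begin{proposition}\label{prop:maps}
The $K$-families from $Y$ to $X$ are in bijection with the module maps $K\times\ext Y\to\ext X$. The bijection is natural in $K$ and respects composition.
\end{proposition}

\begin{proof}
By universality, the degreewise functions over $\Ch$ which commute with restriction are those of the form $(\beta,(A,a))\mapsto(A,\Theta^\beta a)$, for unique chain maps $\Theta^\beta\colon Y^{(n)}\to X^{(n)}$. They are simplicial just when
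\begin{equation}\label{eq:Theta}
X^\phi\circ\phi^*\Theta^\beta=\Theta^{\phi^*\beta}\circ Y^\phi.
\end{equation}
For initial inclusions this says that $\Theta^\beta_j=\theta_{\beta|j}$, where $\theta_\beta$ is the top component of $\Theta^\beta$. Given any pure morphisms $\theta_\beta$, this formula defines chain maps exactly when \eqref{eq:family} holds for initial inclusions. The $j$th component of \eqref{eq:Theta} is then \eqref{eq:family} for the top-preserving map $\phi_j$ and the simplex $\beta|\phi j$. Since initial inclusions and top-preserving maps generate $\Delta$, this gives the bijection. The last assertion is clear from the formula for $\Theta^\beta$.
\end{proof}

\begin{proposition}\label{prop:objects}
Suppose that a module $P$ has a universal $n$-simplex $\omega_n$ for each $n$, with $d_n\omega_n=\omega_{n-1}$. Then there are a $T$-simplicial object $X$ and an isomorphism of modules $\ext X\cong P$ sending $(X^{(n)},1)$ to $\omega_n$.
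\end{proposition}

\begin{proof}
The chains $X^{(n)}$ under the $\omega_n$ are the initial parts of one infinite chain $X$. For $\phi\colon[m]\to[n]$, define a chain map $X^\phi$ by $\phi^*\omega_n=\omega_m\cdot X^\phi$. Then \eqref{eq:cocycle} holds by uniqueness.

For top-preserving $\phi$, let $\phi^*\colon X_n\to X_m$ be the top component of $X^\phi$. By \eqref{eq:cocycle} this is functorial in $\ce$. For any $\phi$ and $j$, we have $\phi\iota=\iota'\phi_j$ with $\iota,\iota'$ initial inclusions, so \eqref{eq:cocycle} also shows that the $j$th component of $X^\phi$ is $\phi_j^*$. For the remaining $\phi$, put $\phi^*=\phi_m^*X_{n,\phi m}$; this formula then holds in $\ce_T$ for all $\phi$. Given $\psi\colon[l]\to[m]$, the fact that $X^\phi$ is a chain map yields
\[ \psi^*\phi^*=\psi_l^*\,X_{m,\psi l}\,\phi_m^*\,X_{n,\phi m}
=\psi_l^*\,\phi_{\psi l}^*\,X_{n,\phi\psi l}=(\phi\psi)^* \]
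in $\ce_T$. Thus $X$ is a $T$-simplicial object, and Construction~\ref{const:ext} returns the given $X^{(n)}$ and $X^\phi$. The isomorphism is $(A,a)\mapsto\omega_n\cdot a$.
\end{proof}

\begin{remark}\label{rmk:credit-ext}
When $T$ is the identity, $\cc G$ is, up to taking opposites, the classical externalization of an internal category \cite[Section~7.3]{Jacobs}. The use of $\ce_T$ to express the simplicial identities of a $T$-category goes back to \cite{Bourn}, and the factorization in $\Delta$ used above appears in \cite[Remark~5.5]{FL}. Chains play the part of the leveled trees by which \cite{HU} presents $s_T\Set$, for the free monoid monad, as a presheaf category. Chains and chain maps form the nerve of the Kleisli double category of $T$; for this double category see \cite{Walker}, and for its relation to $T$-spans see \cite[Section~7]{BG}. Those modules which are nerves of categories are, up to variance, the discrete double fibrations over it \cite{Pare,Lambert}.
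\end{remark}

\section{Nerves}\label{sect:nerve}

For $n\ge2$, let $I[n]\subseteq\Delta[n]$ be the union of the last face $\{0,\dots,n-1\}$ and the last edge $\{n-1,n\}$. We use two classical facts about a simplicial set $Z$.
\begin{itemize}
\item[(N1)] $Z$ is the nerve of a category if and only if, for all $n\ge2$, each map $I[n]\to Z$ extends uniquely to $\Delta[n]$.
\item[(N2)] If $Z$ is a nerve and $M$ is any simplicial set, then each map $I[n]\times M\to Z$ extends uniquely to $\Delta[n]\times M$.
\end{itemize}
The first is the Segal condition. The second says that $Z^M$ is a nerve, which holds because $(N\cd)^M$ is a limit of the nerves $(N\cd)^{\Delta[k]}\cong N(\cd^{[k]})$.

\begin{definition}
A $T$-simplicial object $X$ is \emph{Segal} if the left-hand square below is a pullback in $\ce$ for all $n\ge2$.
\begin{equation}\label{eq:segal}
\begin{tikzcd}
X_n \ar[r,"d_n"] \ar[d,"d_0"'] & TX_{n-1} \ar[d,"Td_0"]\\
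X_{n-1} \ar[r,"d_{n-1}"'] & TX_{n-2}
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
X_n \ar[r,"d_n"] \ar[d,"d_0^{n-1}"'] & TX_{n-1} \ar[d,"Td_0^{n-1}"]\\
X_1 \ar[r,"d_1"'] & TX_0
\end{tikzcd}
\end{equation}
By pasting of pullbacks, it is equivalent to ask that the right-hand square be a pullback for all $n\ge 2$. The Segal objects form a full subcategory $\Seg_T(\ce)$ of $s_T\ce$.
\end{definition}

A Segal object $X$ has an underlying $T$-category $UX$, with $(UX)_n=X_n$ for $n\le3$ and $(s,t,e,c)=(d_1,d_0,s_0,d_1)$. Here (C1) and (C2) are simplicial identities. The maps $d_1,d_2\colon X_3\to X_2$ are $\langle d_1d_3,d_0d_0\rangle$ and $\langle d_2d_3,d_1d_0\rangle$, so (C3) is $d_1d_2=d_1d_1$. The maps $s_0,s_1\colon X_1\to X_2$ are $\langle s_0d_1,1\rangle$ and $\langle1,s_0d_0\rangle$, so (C4) is $d_1s_0=1=d_1s_1$.

For any $T$-category $G$, the nerve $N\cc G$ is a module. A simplex over $A$ is a string of objects $(A_j,a_j)$ and morphisms $(\partial,x_j)$, and its restriction along $h$ is given by the $a_jh_j$ and $x_jh_j$. This plainly commutes with outer faces and degeneracies. It commutes with inner faces because \eqref{eq:subst} gives
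\[ \bigl(x_{j+1}*(x_j\partial)\bigr)h_{j+1}=(x_{j+1}h_{j+1})*(x_jh_j\partial). \]

\begin{proposition}\label{prop:ext-nerve}
If $X$ is Segal, then $\ext X\cong N\cc UX$ as modules.
\end{proposition}

\begin{proof}
For any $T$-simplicial object $X$, the last vertex and last edge of an $n$-simplex $(A,a)$ of $\ext X$ have top components $d_0^na_n$ and $d_0^{n-1}a_n$. A map $I[n]\to\ext X$ thus consists of an $n$-chain $A$, a chain map $a\colon d_nA\to X^{(n-1)}$, and a pure $x\colon A_n\to X_1$ with $d_1x=d_0^{n-1}a_{n-1}\partial$. Its extensions to $\Delta[n]$ are the pure $b\colon A_n\to X_n$ with
\begin{equation}\label{eq:filler}
d_nb=a_{n-1}\partial,\qquad d_0^{n-1}b=x.
\end{equation}
If $X$ is Segal there is exactly one such $b$, so $\ext X$ is the nerve of a category by (N1).

The objects and morphisms of this category are those of $\cc UX$. The identity of $(A,a)$ is $(1,s_0a)$. The $2$-simplex filling $(u,x)$ and $(v,y)$ has top component $\langle xv,y\rangle$, so their composite is $(uv,y*(xv))$. The category is therefore $\cc UX$. The two restriction operations agree on vertices and edges, and these determine the simplices of a nerve.
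\end{proof}

\begin{theorem}\label{thm:nerve}
The functor $U\colon\Seg_T(\ce)\to\Cat_T(\ce)$ is fully faithful. If $\ce$ has pullbacks then $U$ is an equivalence, and so its inverse is a fully faithful nerve functor $\Cat_T(\ce)\to s_T\ce$ with the Segal objects as essential image.
\end{theorem}

\begin{proof}
The pullbacks \eqref{eq:segal} show that $U$ is faithful. If $f\colon UY\to UX$ is a $T$-functor, then $N\cc f$ is a module map $\ext Y\to\ext X$ by Proposition~\ref{prop:ext-nerve}. By Proposition~\ref{prop:maps} it comes from a morphism $Y\to X$, whose components in degrees $0$ and $1$ are $f_0$ and $f_1$. So $U$ is full.

Now let $\ce$ have pullbacks and let $G$ be a $T$-category. We construct universal simplices of $N\cc G$, starting with $\omega_0=(G_0,1)$. Given $\omega_{n-1}$, with last vertex $(X_{n-1},\tau_{n-1})$, form the pullback
\begin{equation}\label{eq:Xn}
\begin{tikzcd}
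X_n \ar[r,"\partial"] \ar[d,"\ell_n"'] & TX_{n-1} \ar[d,"T\tau_{n-1}"]\\
G_1 \ar[r,"s"'] & TG_0,
\end{tikzcd}
\end{equation}
choosing $X_1=G_1$ and $X_2=G_2$ with their evident projections. Let $\omega_n$ be the string $\omega_{n-1}$ followed by the morphism $(\partial,\ell_n)$. An $n$-simplex over $A$ consists of its last face, which is $\omega_{n-1}\cdot a$ for a unique $a$, together with a pure $x\colon A_n\to G_1$ satisfying $sx=\tau_{n-1}a_{n-1}\partial$. There is then a unique pure $a_n\colon A_n\to X_n$ with $\partial a_n=a_{n-1}\partial$ and $\ell_na_n=x$. Hence $\omega_n$ is universal.

Proposition~\ref{prop:objects} gives a $T$-simplicial object $X$ and an isomorphism $\ext X\cong N\cc G$, which is the identity on vertices and edges. Computing the last vertex and last edge of $\omega_n$ on both sides, we find $\tau_n=d_0^n$ and $\ell_n=d_0^{n-1}$. Thus \eqref{eq:Xn} is the right-hand square of \eqref{eq:segal}, and $X$ is Segal. The case $n=1$ gives $d_1=s$ and $d_0=t$. Computing $s_0\omega_0$ and $d_1\omega_2$ in the same way gives $s_0=e$ and $d_1=\ell*\partial=c$. So $UX=G$.
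\end{proof}

\begin{remark}
This nerve is the one constructed in \cite[Section~3]{FL}. The operators there are defined by prescribing their composites with the first and last faces according to the simplicial identities, and our $X$ satisfies those identities.
\end{remark}

\section{The $2$-category of $T$-categories}\label{sect:2cat}

In this section $\ce$ is locally small, and no limits are assumed to exist. In the simplicial enrichment $\shom$ of \cite[Section~5]{FL}, the $k$-simplices of $\shom(Y,X)$ are the $\Delta[k]$-families from $Y$ to $X$, and composition is componentwise. Simplicial maps $K\to\shom(Y,X)$ are therefore the $K$-families, or equivalently, by Proposition~\ref{prop:maps}, the module maps $K\times\ext Y\to\ext X$.

\begin{theorem}\label{thm:2cat}
If $X$ is Segal, then $\shom(Y,X)$ is the nerve of a category for every $T$-simplicial object $Y$. Thus the Segal objects form a $2$-category. Its $2$-cells are the $T$-natural transformations.
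\end{theorem}

\begin{proof}
Let $\theta\colon I[n]\times\ext Y\to\ext X$ be a module map. Since $\ext X$ is a nerve, (N2) gives a unique simplicial extension $\theta'$ to $\Delta[n]\times\ext Y$. This lies over $\Ch$, by uniqueness in (N2) for the nerve $\Ch$. Let $M$ be the simplicial set of pairs $(\xi,h)$, where $\xi$ is a simplex of $\ext Y$ and $h$ is a chain map into its chain. The two simplicial maps $\Delta[n]\times M\to\ext X$ given by
\[ \theta'(\beta,\xi\cdot h)\qquad\text{and}\qquad\theta'(\beta,\xi)\cdot h \]
agree on $I[n]\times M$, and so are equal by (N2). Hence $\theta'$ is a module map, and $\shom(Y,X)$ is a nerve by (N1).

Suppose that $Y$ is also Segal, and let $f,g\colon UY\to UX$ be $T$-functors. A simplicial map $\Delta[1]\times\ext Y\to\ext X$ from $N\cc f$ to $N\cc g$ is a natural transformation $\gamma\colon\cc f\to\cc g$. It lies over $\Ch$ just when the component at each $(A,a)$ has the form $(1,\gamma_a)$. It then commutes with restriction just when $\gamma_{ah}=\gamma_ah$ for all pure $h$. For the sufficiency, note that it is enough to test edges, and that each edge is sent to a composite of components of $\gamma$ and values of $\cc f$ or $\cc g$.

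A $2$-cell is thus a natural transformation with components $(1,\alpha a)$, for a unique pure $\alpha\colon Y_0\to X_1$. These components have the right domains and codomains just when $s\alpha=f_0$ and $t\alpha=g_0$. By \eqref{eq:subst}, naturality at $(u,x)$ says
\[ \bigl((\alpha t)*f_1\bigr)x=\bigl(g_1*(\alpha s)\bigr)x. \]
Since $(s,1)$ is a morphism of $\cc UY$, these conditions are equivalent to \eqref{eq:nat}.
\end{proof}

The $2$-cells compose as the corresponding natural transformations do. So the vertical composite of $\alpha$ and $\alpha'$ is $\alpha'*\alpha$, and the whiskerings of $\alpha$ by a $T$-functor $k$ are $k_1\alpha$ and $\alpha k_0$. This is the usual $2$-category structure. When $\ce$ has pullbacks we identify $\Cat_T(\ce)$ with $\Seg_T(\ce)$, and write $\underline{\Cat_T(\ce)}$ for the $2$-category.

\section{Local presentability}\label{sect:lfp}

From now on, $\ce$ is locally finitely presentable and $T$ is finitary.

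Let $\cv$ be $\Set$, $s\Set$, or $\Cat$. A $\cv$-category is \emph{locally finitely presentable} if it is cocomplete and has a small set of objects whose $\cv$-valued hom-functors are finitary and jointly conservative \cite[Section~3]{Kelly-lfp}. It is cocomplete as soon as it has copowers and conical colimits \cite[Section~3.10]{Kelly-book}. We use two standard facts about an ordinary locally finitely presentable category.
\begin{itemize}
\item[(L1)] The objects orthogonal to a small set of morphisms between finitely presentable objects form a reflective subcategory closed under filtered colimits \cite[Theorem~1.39]{AR}.
\item[(L2)] Every cocontinuous endofunctor has a right adjoint, by the special adjoint functor theorem.
\end{itemize}

\subsection{Colimits and free objects}

\begin{proposition}\label{prop:cocomplete}
The $s\Set$-category $\shom$ is cocomplete. Conical colimits are formed degreewise, and copowers are given by $(K\cdot Y)_n=K_n\cdot Y_n$.
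\end{proposition}

\begin{proof}
A colimit in $\ce$ remains one in $\ce_T$, since $\ce\to\ce_T$ is a left adjoint. So both kinds of operator $\phi^*$ pass to degreewise colimits, and all equations can be checked on the colimit injections. This gives colimits in $s_T\ce$. On $K\cdot Y$, let $\phi^*$ map the summand $\beta$ to the summand $\phi^*\beta$ by the operator $\phi^*$ of $Y$. Then the morphisms $K\cdot Y\to X$ are precisely the $K$-families. Both universal properties are enriched, because $\Delta[k]\cdot-$ preserves degreewise colimits and $\Delta[k]\cdot(K\cdot Y)\cong(\Delta[k]\times K)\cdot Y$.
\end{proof}

\begin{construction}\label{const:F}
Let $S$ be a small simplicial set with a map $p\colon S\to\Ch$. For $\xi\in S_n$, write $|\xi|=(p\xi)_n$ for the top object of its chain. Each $\phi\colon[m]\to[n]$ gives a morphism
\[ \phi^*=(p\xi)_{n,\phi m}\colon|\xi|\kto|\phi^*\xi|, \]
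which we take to be the pure identity when $\phi$ is top-preserving. These are functorial in $\phi$, and so define a $T$-simplicial object $FS$ with
\[ (FS)_n=\coprod_{\xi\in S_n}|\xi|. \]
Clearly $K\cdot FS\cong F(K\times S)$, where $K\times S$ lies over $\Ch$ by way of $S$.
\end{construction}

\begin{proposition}\label{prop:free}
Morphisms $FS\to X$ correspond, naturally in $S$ and $X$, to simplicial maps $S\to\ext X$ over $\Ch$.
\end{proposition}

\begin{proof}
A morphism $FS\to X$ is a family of pure morphisms $a_\xi\colon|\xi|\to X_n$ with
\begin{equation}\label{eq:free}
\phi^*a_\xi=a_{\phi^*\xi}\,\phi^*.
\end{equation}
A map $S\to\ext X$ over $\Ch$ is a family of chain maps $a^\xi\colon p\xi\to X^{(n)}$ with $X^\phi\circ\phi^*a^\xi=a^{\phi^*\xi}$. As in Proposition~\ref{prop:maps}, these correspond under $a^\xi_j=a_{\xi|j}$. The $a^\xi$ are chain maps just when \eqref{eq:free} holds for initial inclusions, and the $j$th component of the remaining equation is \eqref{eq:free} for $\phi_j$ and $\xi|\phi j$.
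\end{proof}

An $n$-chain $A$ is a map $\Delta[n]\to\Ch$, and we write $FA$ for the resulting object. Thus the morphisms $FA\to X$ are the chain maps $A\to X^{(n)}$. Call a chain \emph{finitely presentable} if all its objects are so. Up to isomorphism, there is only a small set of these.

\begin{lemma}\label{lem:fp}
If $S$ is a finite simplicial set and $p$ takes values in finitely presentable chains, then $FS$ is finitely presentable in $s_T\ce$.
\end{lemma}

\begin{proof}
For a finitely presentable chain $A$, the set of chain maps $A\to X^{(n)}$ is the equalizer of a pair
\[ \prod_{j=0}^n\ce(A_j,X_j)\rightrightarrows\prod_{j=1}^n\ce(A_j,TX_{j-1}). \]
It is finitary in $X$, since $T$ is finitary and finite limits commute with filtered colimits of sets. As $S$ is a finite colimit of simplices, Proposition~\ref{prop:free} exhibits $s_T\ce(FS,-)$ as a finite limit of such functors.
\end{proof}

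\begin{lemma}\label{lem:factor}
Let $n\ge1$ and let $v\colon B\kto X_{n-1}$, with $B$ finitely presentable. There are a finitely presentable $n$-chain $A$ with $A_n=B$ and a chain map $a\colon d_nA\to X^{(n-1)}$ such that $a_{n-1}\partial=v$. The extensions of $a$ to a chain map $A\to X^{(n)}$ are then the pure $b\colon B\to X_n$ with $d_nb=v$.
\end{lemma}

\begin{proof}
The object $X_{n-1}$ is a filtered colimit of finitely presentable objects, and $\ce(B,T-)$ preserves this colimit. So $v=a_{n-1}\partial$ for some $\partial\colon B\kto A_{n-1}$ and some pure $a_{n-1}\colon A_{n-1}\to X_{n-1}$ with $A_{n-1}$ finitely presentable. If $n>1$, repeat this with $d_{n-1}a_{n-1}$ in place of $v$, and continue down to degree $0$. The last assertion is the definition of a chain map.
\end{proof}

\begin{remark}\label{rmk:credit-free}
The formula for copowers is that of \cite[Proposition~5.6]{FL}. Construction~\ref{const:F} is a Kleisli version of the simplicial replacement of Bousfield and Kan \cite[XII.5]{BK}. For cartesian $T$, simplices and horns in $T$-simplicial objects are used in \cite[Section~3]{FL2} to show that certain exponentials are nerves; the objects $FA$ and the orthogonality argument below should be compared with these. A single step of Lemma~\ref{lem:factor} is the usual argument for comma categories, as in \cite[Proposition~A.1]{FL}.
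\end{remark}

\subsection{Enriched local presentability}

\begin{theorem}\label{thm:s-lfp}
For a finitary monad $T$ on a locally finitely presentable $\ce$, both the category $s_T\ce$ and the $s\Set$-category $\shom$ are locally finitely presentable.
\end{theorem}

\begin{proof}
Both are cocomplete by Proposition~\ref{prop:cocomplete}. Consider the objects $FA$, for $A$ a finitely presentable $n$-chain and $n\ge0$. We have
\[ \shom(FA,X)_k\cong s_T\ce\bigl(F(\Delta[k]\times\Delta[n]),X\bigr), \]
which is finitary in $X$ by Lemma~\ref{lem:fp}. It remains to show that the functors $s_T\ce(FA,-)$ are jointly conservative.

Suppose that they all invert $f\colon X\to Y$. We show by induction on $n$ that $\ce(B,f_n)$ is bijective for each finitely presentable $B$, so that $f_n$ is invertible. For $n=0$, take $B$ itself as a $0$-chain. Let $n\ge1$. By Lemma~\ref{lem:factor}, any pure $B\to Y_n$ is the top component of a chain map $A\to Y^{(n)}$ with $A$ finitely presentable, and so it lifts along $f_n$. If $b,b'\colon B\to X_n$ satisfy $f_nb=f_nb'$, then $d_nb=d_nb'$, since $f_{n-1}$ is invertible. The lemma now gives chain maps $(a,b)$ and $(a,b')$ from a single finitely presentable chain to $X^{(n)}$. They have the same composite with $f$, and so $b=b'$.
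\end{proof}

\begin{theorem}\label{thm:cat-lfp}
Under the same hypotheses, $\Cat_T(\ce)$ is a reflective subcategory of $s_T\ce$ closed under filtered colimits. It is locally finitely presentable both as a category and as a $2$-category.
\end{theorem}

\begin{proof}
Each finitely presentable $n$-chain $A$ with $n\ge2$ places $I[n]\subseteq\Delta[n]$ over $\Ch$. Let $\Sigma$ be the set of the resulting morphisms $F(I[n])\to FA$, one for each isomorphism class of such chains. Their domains and codomains are finitely presentable by Lemma~\ref{lem:fp}.

If $X$ is Segal, then it is orthogonal to $K\cdot\sigma$ for every $\sigma\in\Sigma$ and every simplicial set $K$. Indeed, by Proposition~\ref{prop:free} this says that maps $K\times I[n]\to\ext X$ over $\Ch$ extend uniquely, over $\Ch$, to $K\times\Delta[n]$. That follows from (N2), since $\ext X$ and $\Ch$ are nerves.

Conversely, let $X$ be orthogonal to $\Sigma$. Let $B$ be finitely presentable, and let $v\colon B\kto X_{n-1}$ and $x\colon B\to X_1$ satisfy $d_1x=d_0^{n-1}v$. Choose $A$ and $a$ as in Lemma~\ref{lem:factor}. Then $a$ and $x$ define a map $I[n]\to\ext X$ over $A$. By \eqref{eq:filler}, its unique extension is a unique $b\colon B\to X_n$ with $d_nb=v$ and $d_0^{n-1}b=x$. Thus every such $\ce(B,-)$ sends the right-hand square of \eqref{eq:segal} to a pullback, and so $X$ is Segal.

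The Segal objects are therefore exactly the objects orthogonal to $\Sigma$. By (L1) they are closed under filtered colimits and admit a reflection $L$. By (L2), the functor $K\cdot-$ has a right adjoint $K\pitchfork-$, and this preserves Segal objects by the second paragraph. For Segal $X$ we thus have
\[ s\Set\bigl(K,\shom(LY,X)\bigr)\cong s_T\ce(LY,K\pitchfork X)\cong s_T\ce(Y,K\pitchfork X)\cong s\Set\bigl(K,\shom(Y,X)\bigr), \]
so that the unit of the reflection induces an isomorphism
\begin{equation}\label{eq:reflection}
\shom(LY,X)\cong\shom(Y,X).
\end{equation}

Now $N\colon\Cat\to s\Set$ is fully faithful and preserves limits, exponentials, and filtered colimits. By \eqref{eq:reflection}, the $2$-category $\underline{\Cat_T(\ce)}$ has conical colimits, obtained by reflecting those of $s_T\ce$, and the copower of $Y$ by a small category $\cd$ is $L(N\cd\cdot Y)$. So it is cocomplete. By \eqref{eq:reflection} and the proof of Theorem~\ref{thm:s-lfp}, the objects $LFA$ with $A$ finitely presentable have finitary and jointly conservative hom-functors, whether these are valued in $\Cat$ or in $\Set$.
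\end{proof}

\begin{remark}
For a regular cardinal $\kappa$, the proofs in this section apply unchanged to a locally $\kappa$-presentable $\ce$ and a monad preserving $\kappa$-filtered colimits, using chains of $\kappa$-presentable objects. The conclusion is then local $\kappa$-presentability.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y. \emph{Locally presentable and accessible categories}. London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem{Bourn} D.~Bourn. Kleisli categories, $T$-categories and internal categories. arXiv:2401.11781, 2024.

\bibitem{BK} A.~K. Bousfield and D.~M. Kan. \emph{Homotopy limits, completions and localizations}. Lecture Notes in Math. 304, Springer, 1972.

\bibitem{BG} M.~Buckley and R.~Garner. Composing double categories. arXiv:2610.41551, 2026.

\bibitem{Burroni} A.~Burroni. $T$-cat\'egories (cat\'egories dans un triple). \emph{Cahiers Topologie G\'eom. Diff\'erentielle}, 12:215--321, 1971.

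\bibitem{FL} S.~Fujii and S.~Lack. Nerves of generalized multicategories. arXiv:2512.05232, 2025; version of March 12, 2026.

\bibitem{FL2} S.~Fujii and S.~Lack. A Giraud--Conduch\'e condition for generalized multicategories. arXiv:2612.27887, 2026.

\bibitem{HU} R.~Haderi and \"O.~\"Unl\"u. Simplicial lists in operad theory I. arXiv:2405.10072, 2024.

\bibitem{Jacobs} B.~Jacobs. \emph{Categorical logic and type theory}. Stud. Logic Found. Math. 141, North-Holland, 1999.

\bibitem{Kelly-book} G.~M. Kelly. \emph{Basic concepts of enriched category theory}. London Math. Soc. Lecture Note Ser. 64, Cambridge University Press, 1982.

\bibitem{Kelly-lfp} G.~M. Kelly. Structures defined by finite limits in the enriched context, I. \emph{Cahiers Topologie G\'eom. Diff\'erentielle}, 23(1):3--42, 1982.

\bibitem{Lambert} M.~Lambert. Discrete double fibrations. arXiv:2101.06734, 2021.

\bibitem{Leinster} T.~Leinster. \emph{Higher operads, higher categories}. London Math. Soc. Lecture Note Ser. 298, Cambridge University Press, 2004.

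\bibitem{Pare} R.~Par\'e. Yoneda theory for double categories. \emph{Theory Appl. Categ.}, 25:436--489, 2011.

\bibitem{Walker} C.~Walker. Generalized nerves of monads. arXiv:2204.07606, 2022.

\end{thebibliography}

\end{document}
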